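\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\MaxCut}{\textsc{Max-Cut}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{\mathbb{E}}

\title{A Short Proof of the Streaming Lower Bound\\ for Finding an Approximate Maximum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

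\begin{abstract}
Liu, Nguyen, Singer, and Woodruff proved that a one-pass streaming algorithm needs
$\Omega(\eps^{-2}n\log(n\eps^2))$ bits to output a $(1-\eps)$-approximate
\emph{Maximum Cut} of an $n$-vertex graph. We give a short, self-contained proof.
The hard instance is a random bipartite graph followed by one complete bipartite
graph, and the analysis bounds a single expectation from both sides. The logarithmic
factor comes from the sub-Gaussian constant of a biased coin. The proof also applies
to simple unweighted graphs and to every constant success probability.
\end{abstract}

\section{Introduction}

This paper concerns the memory needed to find a large cut in a graph whose edges
arrive in an insertion-only stream. After one pass, the algorithm has to output a
bipartition of the $n$ vertices that cuts at least $1-\eps$ times as many edges as
the best one does.

A uniform sample of $O(n/\eps^2)$ edges is enough for this task, and for
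$\eps=\omega(1/\sqrt n)$ it can be stored in $O(\eps^{-2}n\log(n\eps^2))$ bits.
The main theorem of Liu, Nguyen, Singer, and Woodruff~\cite[Theorem~1.1]{LNSW26}
is a matching lower bound. Their proof builds a large family of graphs by the
deletion method and shows that any two members rarely have a near-optimal solution
in common, once half of the vertices are fixed by a weighted gadget. We show that
one can work directly with a single random graph, and that no two graphs ever need
to be compared.

\subsection{Our contributions}

We prove the lower bound in the following form.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let
$\delta\in(0,1]$, let $n$ be sufficiently large in terms of $\delta$, and let
$1/\sqrt n\le\eps\le 1/300$. Suppose a randomized one-pass streaming algorithm
outputs a $(1-\eps)$-approximate maximum cut with probability at least $\delta$ on
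every simple unweighted graph with $n$ vertices and $\Theta(n/\eps^2)$ edges. Then
it uses at least
\[
  c\,\delta^2\,\eps^{-2}\,n\log(2n\eps^2)
\]
bits of space.
\end{theorem}

Taking $\delta=0.51$ gives \cite[Theorem~1.1]{LNSW26} over its whole range of
$\eps$, with $\eps_0=1/300$. The statement is slightly stronger than what is proved
there, since that argument uses weighted edges and needs success probability above
$1/2$.

Our main contribution is the proof, which consists of three short lemmas and one
calculation. It needs no packing of graphs, no pairwise ``slack'' analysis, no
bounded-differences inequality, and no sink vertices. Its only outside tools are
the inequalities of Markov, Chebyshev, H\"older, and Jensen.

\subsection{Related Work}

\paragraph{Streaming maximum cut.}
The closest work is \cite{LNSW26}, and we keep its starting point. The stream begins
with a random bipartite graph of right-degree about $1/\eps^2$ and ends with a gadget
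that fixes the assignment of the left vertices. The best assignment of the right
vertices is then determined by their discrepancies, which are shown to be large by
a fourth moment estimate (see also \cite{Ber97}). The rigidity of near-optimal cuts
in a complete bipartite graph appears in \cite[\S6]{LNSW26} as well, for a separate
lower bound on dense graphs. Here it provides the gadget. For the different problem
of estimating the \emph{value} of the maximum cut, see \cite{KK19}.

\paragraph{Cut sketches and Hadamard queries.}
A sketch that preserves all cut values within $1\pm\eps$ needs $\Omega(n/\eps^2)$
bits \cite{ACK+16}, and $\Omega(\eps^{-2}n\log n)$ bits when $\eps=\omega(n^{-1/4})$
\cite{CKST19}. Querying with the rows of a Hadamard matrix is an idea of Dwork and
Yekhanin~\cite{DY08} from database reconstruction. Cheng et al.~\cite{CLL+24} used
orthogonal rank-one matrices made from such rows to prove lower bounds for directed
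cut sketches.

\paragraph{Sub-Gaussian bounds.}
The sharp sub-Gaussian constant of a biased coin is given by the Kearns--Saul
inequality \cite{KS98,BK13}. We need only its order of magnitude, which we derive
below. The passage from there to a bound on an expected maximum is standard
\cite[\S2.5]{BLM13}. Russo and Zou~\cite{RZ16} use bounds of this kind to control
the correlation between data and a choice that carries little information about it.

\subsection{Road map}

In \S\ref{sec:prelim} we fix notation and prove the maximal inequality. We explain
the argument informally in \S\ref{sec:overview} and prove Theorem~\ref{thm:main} in
\S\ref{sec:lb}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Terminology.}
Random variables are set in bold. For matrices of the same shape,
$\ip{A}{M}=\sum_{v,u}A_{vu}M_{vu}$ and $\|M\|_F^2=\ip{M}{M}$. We identify a bipartite
graph on $L\sqcup R$ with its matrix $A\in\{0,1\}^{R\times L}$, and write $|A|$ for
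its number of edges.

\paragraph{The $\MaxCut$ problem.}
A cut of $G=(V,E)$ is a vector $w\in\{\pm1\}^V$. We write $\val_G(w)$ for the
\emph{number} of edges whose endpoints have different signs, and $\opt_G$ for the
largest such number. The cut $w$ is \emph{$(1-\eps)$-approximate} if
$\val_G(w)\ge(1-\eps)\opt_G$.

\paragraph{Streaming algorithms.}
An algorithm with space $S$ keeps a state in $\{0,1\}^S$, updates it after each edge,
and computes a cut from its final state. It may read a random string of any length
for free. If the model also provides a free count of the edges read so far, we add
that count to the state; the extra $O(\log n)$ bits do not affect our bound.

\paragraph{Hadamard vectors.}
Call $x\in\{\pm1\}^L$ \emph{balanced} if $\sum_u x_u=0$. If $|L|=2^j$, there are
$|L|-1$ balanced and pairwise orthogonal vectors in $\{\pm1\}^L$: identify $L$ with
$\mathbb{F}_2^j$ and take $u\mapsto(-1)^{a\cdot u}$ for $a\ne0$.

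\paragraph{Maxima of biased sums.}
The next lemma is the usual sub-Gaussian maximal inequality, with the dependence on
the bias retained.

\begin{lemma}[Maximal inequality]\label{lem:max}
Let $\bA$ be a matrix of independent $\mathrm{Bernoulli}(p)$ entries, where $0<p<1$.
Let $\calM$ be a finite nonempty set of real matrices of the same shape. If every
$M\in\calM$ has entries summing to zero and satisfies $\|M\|_F\le\rho$, then
\[
  \Exp\max_{M\in\calM}\ip{\bA}{M}\le\rho\sqrt{\frac{8\ln|\calM|}{\ln(1/p)}}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\ln(1/p)$. We first check that $\bxi\sim\mathrm{Bernoulli}(p)$ satisfies
\begin{equation}\label{eq:mgf}
  \Exp e^{t(\bxi-p)}\le e^{2t^2/\Lambda}\qquad\text{for all }t\in\mathbb{R}.
\end{equation}
If $|t|\ge\Lambda/2$, then $t(\bxi-p)\le|t|\le 2t^2/\Lambda$. If $|t|<\Lambda/2$, then
$pe^{|t|}\le e^{-\Lambda/2}\le 2/\Lambda$, so Taylor's theorem gives
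\[
  \Exp e^{t\bxi}=1+p(e^t-1)\le 1+pt+\tfrac12 t^2pe^{|t|}\le e^{pt+t^2/\Lambda}.
\]

For $M\in\calM$ we have $\ip{\bA}{M}=\sum_{v,u}M_{vu}(\bA_{vu}-p)$. By independence
and \eqref{eq:mgf}, $\Exp e^{t\ip{\bA}{M}}\le e^{2t^2\rho^2/\Lambda}$. Hence, for
$t>0$, Jensen's inequality yields
\[
  \Exp\max_{M\in\calM}\ip{\bA}{M}
  \le\frac1t\ln\sum_{M\in\calM}\Exp e^{t\ip{\bA}{M}}
  \le\frac{\ln|\calM|}{t}+\frac{2t\rho^2}{\Lambda}.
\]
Take the infimum over $t$.
\end{proof}

\section{Technical overview}\label{sec:overview}

\paragraph{The instance.}
We make the left side small: $|L|=\ell=\Theta(\sqrt n/\eps)$, and $R$ holds all the
other vertices. The stream starts with a random bipartite graph $\bA$ that has
$\Theta(\ell^2)=\Theta(n/\eps^2)$ edges, so its density is
$p=\Theta(1/(\eps\sqrt n))$. Because $L$ is small, we can afford to append the
\emph{complete} bipartite graph between the two halves of a balanced
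$x\in\{\pm1\}^L$. This graph has only $\ell^2/4$ edges, but it outweighs $\bA$ on $L$
and in effect fixes the left assignment to $\pm x$. The right part $y$ of an
approximate maximum cut then typically satisfies $|y^\top\bA x|=\Omega(\ell\sqrt n)$.

\paragraph{The analysis.}
Resume the algorithm from its state after $\bA$, once for each of $\ell-1$ Hadamard
vectors $x$, and add up the quantities $|y^\top\bA x|$. Correctness makes the
expected sum $\Omega(\ell^2\sqrt n)$. The sum also equals $\ip{\bA}{M}$ for a matrix
$M=\sum_x\pm\,y x^\top$, where $y$ depends on $x$. By orthogonality,
$\|M\|_F\le\ell\sqrt n$ whatever the algorithm answers. Moreover, $M$ is determined by
the $S$-bit state and $\ell-1$ signs. Lemma~\ref{lem:max} therefore gives
\[
  \ell^2\sqrt n\;\lesssim\;\ell\sqrt n\,\sqrt{\frac{S+\ell}{\ln(1/p)}},
  \qquad\text{so that}\qquad S\gtrsim\ell^2\ln(1/p).
\]
The absolute values cost only the additive $\ell$. In return, a wrong answer cannot
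cancel a correct one, which is why any constant success probability suffices.

\section{Randomized lower bound for maximum cut (Theorem~\ref{thm:main})}\label{sec:lb}

Let $\ell$ be the power of two with
$\frac{\sqrt n}{100\eps}<\ell\le\frac{\sqrt n}{50\eps}$, and set $p=\ell/(8n)$. Since
$1/\sqrt n\le\eps\le1/300$, we have
\begin{equation}\label{eq:params}
  3\sqrt n\le\ell\le\frac{n}{50},\qquad
  \eps\ell^2\le\frac{\ell\sqrt n}{50},\qquad
  \frac1p\ge400\,\eps\sqrt n\ge400.
\end{equation}
Split the vertices as $L\sqcup R$ with $|L|=\ell$ and $|R|=r=n-\ell$.

\begin{definition}[Instances]
Let $A\in\{0,1\}^{R\times L}$ and let $x\in\{\pm1\}^L$ be balanced. Let $K_x$ be the
graph on $L$ that joins $u$ and $u'$ whenever $x_u\ne x_{u'}$, and put
$G_{A,x}=A\cup K_x$. The pair $(A,x)$ is \emph{typical} if
\begin{enumerate}
  \item every vertex of $L$ has degree at most $\ell/4$ in $A$, and
  \item $\|Ax\|_1\ge\ell\sqrt n/25$.
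\end{enumerate}
\end{definition}

The graph $G_{A,x}$ is simple. For a typical pair, it has between $\ell^2/4$ and
$\ell^2/2$ edges, which is $\Theta(n/\eps^2)$.

\subsection{Sampling the hard instance}

From now on, $\bA\in\{0,1\}^{R\times L}$ has independent $\mathrm{Bernoulli}(p)$
entries.

\begin{lemma}[Most pairs are typical]\label{lem:typical}
For large $n$ and every balanced $x$, the pair $(\bA,x)$ is typical with probability
at least $1/2$.
\end{lemma}

\begin{proof}
For $u\in L$ we have $\Exp2^{\deg(u)}=(1+p)^r\le e^{\ell/8}$. By Markov's inequality
and a union bound, Property~1 fails with probability at most $\ell(e/4)^{\ell/8}$.

For Property~2, fix $v\in R$. As $x$ is balanced,
$\bD=(\bA x)_v=\sum_u x_u(\bA_{vu}-p)$ is a sum of independent mean-zero terms in
$[-1,1]$. By \eqref{eq:params}, its variance $\sigma^2=\ell p(1-p)$ satisfies
$\sigma\ge\ell/(3\sqrt n)\ge1$. Expanding the fourth power gives
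$\Exp\bD^4\le\sigma^2+3\sigma^4\le4\sigma^4$, so by H\"older's inequality
\[
  \Exp|\bD|\ge\frac{(\Exp\bD^2)^{3/2}}{(\Exp\bD^4)^{1/2}}\ge\frac\sigma2.
\]
The rows of $\bA$ are independent, so $\|\bA x\|_1$ has mean at least $r\sigma/2$ and
variance at most $r\sigma^2$. By Chebyshev's inequality, it is at least
$r\sigma/4\ge\ell\sqrt n/25$ except with probability $16/r$. Both failure
probabilities tend to zero, since $\ell\ge3\sqrt n$ and $r\ge n/2$.
\end{proof}

\subsection{Reducing approximate cuts to correlation}

\begin{lemma}[Good cuts correlate with $A$]\label{lem:gadget}
Let $(A,x)$ be typical, and let $(z,y)\in\{\pm1\}^L\times\{\pm1\}^R$ be a
$(1-\eps)$-approximate cut of $G=G_{A,x}$. Then $|y^\top Ax|\ge\ell\sqrt n/50$.
\end{lemma}

\begin{proof}
Negating the whole cut changes neither its value nor $|y^\top Ax|$, so we may assume
that $z$ differs from $x$ on $d\le\ell/2$ vertices. Say that $a$ of them have $x_u=1$
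and $b$ of them have $x_u=-1$. The number of edges of $K_x$ that $z$ leaves uncut is
\[
  a\Bigl(\frac\ell2-b\Bigr)+b\Bigl(\frac\ell2-a\Bigr)
  =\frac{d\ell}{2}-2ab\ge\frac{d(\ell-d)}{2}\ge\frac{d\ell}{4}.
\]
Replacing $z$ by $x$ gains all of these edges. By Property~1, it loses at most
$d\ell/4$ edges of $A$. Thus $(x,y)$ is also $(1-\eps)$-approximate.

For every $y'\in\{\pm1\}^R$ we have
$\val_G(x,y')=\ell^2/4+(|A|-y'^\top Ax)/2$. Choose $y'$ with
$y'^\top Ax=-\|Ax\|_1$. Then
\[
  \frac{\|Ax\|_1+y^\top Ax}{2}=\val_G(x,y')-\val_G(x,y)
  \le\eps\cdot\opt_G\le\frac{\eps\ell^2}{2}.
\]
By Property~2 and \eqref{eq:params},
$-y^\top Ax\ge\|Ax\|_1-\eps\ell^2\ge\ell\sqrt n/50$.
\end{proof}

\subsection{Streaming reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the space used by the algorithm, and let $\calX\subseteq\{\pm1\}^L$ be a
set of $q=\ell-1$ balanced, pairwise orthogonal vectors. Draw $\bm{x}$ uniformly from
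$\calX$, independently of $\bA$. Stream the edges of $\bA$ and then those of
$K_{\bm{x}}$, each in lexicographic order. By Lemma~\ref{lem:typical}, with
probability at least $\delta/2$ the pair $(\bA,\bm{x})$ is typical and the algorithm
succeeds. Fix a value of the algorithm's random string for which this is still true.

Let $s(A)\in\{0,1\}^S$ be the state after reading $A$. For a state $s$ and
$x\in\calX$, let $y_{s,x}\in\{\pm1\}^R$ be the right part of the cut that is output
when the algorithm resumes from $s$ and reads $K_x$. (Choose $y_{s,x}$ arbitrarily if
no cut is output.) Lemma~\ref{lem:gadget} gives
\begin{equation}\label{eq:lower}
  \Exp\sum_{x\in\calX}\bigl|y_{s(\bA),x}^\top\,\bA x\bigr|
  \ge q\cdot\frac\delta2\cdot\frac{\ell\sqrt n}{50}.
\end{equation}

To bound the same sum from above, consider the set of matrices
\[
  \calM=\Bigl\{\,\sum_{x\in\calX}\tau_x\,y_{s,x}\,x^\top
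  \;:\;s\in\{0,1\}^S,\ \tau\in\{\pm1\}^{\calX}\Bigr\}.
\]
This set does not depend on $\bA$, and $|\calM|\le2^{S+q}$. The entries of each
$M\in\calM$ sum to zero because every $x\in\calX$ is balanced. Its $q$ summands are
orthogonal because the vectors $x$ are, so $\|M\|_F^2=qr\ell\le q\ell n$. Since
$y^\top Ax=\ip{A}{yx^\top}$, the sum in \eqref{eq:lower} equals $\ip{\bA}{M}$ for the
matrix $M\in\calM$ obtained by taking $s=s(\bA)$ and the appropriate signs $\tau$.
Lemma~\ref{lem:max} now gives
\[
  \frac{\delta q\ell\sqrt n}{100}
  \le\Exp\max_{M\in\calM}\ip{\bA}{M}
  \le\sqrt{\frac{8q\ell n\,(S+q)}{\ln(1/p)}},
  \qquad\text{and hence}\qquad
  S\ge q\left(\frac{\delta^2\ell\ln(1/p)}{8\cdot10^4}-1\right).
\]
As $\ell\ge3\sqrt n$, we get $S=\Omega(\delta^2\ell^2\ln(1/p))$ once $n$ is large in
terms of $\delta$. Finally, $\ell^2>n/(10^4\eps^2)$, and
$\ln(1/p)\ge\frac12\ln(2n\eps^2)$ by \eqref{eq:params}. Therefore
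$S=\Omega(\delta^2\eps^{-2}n\log(2n\eps^2))$, with an absolute implied constant.
\end{proof}

\end{document}
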